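\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\DM}{F}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Linear residual finiteness growth]{A short proof of linear residual
finiteness growth for virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bou-Rabee, Hagen and Patel proved that a nontrivial element of length $n$ in a
right-angled Artin group lies outside some subgroup of index at most $n+1$.
Consequently, virtually special groups have at most linear residual finiteness
growth. We prove the bound $n+1$ in three paragraphs, starting from the
presentation of the group and using neither cube complexes nor normal forms.
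\end{abstract}
\subjclass[2020]{Primary: 20E26; Secondary: 20F36, 20F65}
\keywords{Residual finiteness growth, right-angled Artin group, permutation action}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This note shows that the classical permutation proof of residual finiteness for
free groups, due to Schreier \cite{Schreier} and recast topologically by
Stallings \cite{Stallings}, works for every right-angled Artin group once
certain letters of the word are skipped. We use the notation of \cite{BHP},
which continues the quantitative study begun in \cite{BR}. For a nontrivial
element $g$ of a group $G$, let $D_G(g)$ be the least index of a subgroup of $G$
that omits $g$. Given a generating set $S$ with word length $\|\cdot\|_S$, put
\[
\DM_{G,S}(n)=\max\{D_G(g) : g\neq 1,\ \|g\|_S\le n\}.
\]
The growth of this function is the \emph{residual finiteness growth} of $G$.

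Our aim, achieved in \S\ref{sec:special}, is a simple proof of the main theorem
of Bou-Rabee, Hagen and Patel.

\begin{thm}[{\cite[Theorem 1.1]{BHP}}]\label{thm:raag}
If $A_\Gamma$ is the right-angled Artin group of a simplicial graph $\Gamma$
with vertex set $X$, then $\DM_{A_\Gamma,X}(n)\le n+1$ for all $n\geq 1$.
\end{thm}

\begin{cor}[\cite{BHP}]\label{cor:special}
Every finitely generated virtually special group has at most linear residual
finiteness growth.
\end{cor}

The proof in \cite{BHP} takes a convex hull in the universal cover of the
Salvetti complex, selects a chain of hyperplanes, folds their frames, restores
local convexity, and applies the canonical completion of Haglund and Wise
\cite{HW}. Hagen and Patel \cite{HP} generalized the theorem to cubically
convex-cocompact subgroups, again using frames and canonical completion. Here one
left-to-right pass through a shortest word selects some of its letters, and
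these letters define permutations in which adjacent generators have disjoint
supports. That single property gives the relations of $A_\Gamma$ and also shows
that the skipped letters have no effect.

Two earlier arguments are close to ours. A chain of successively noncommuting
generators already appears in \cite{BHP}, as the labels of the frames. Baik, Kim
and Koberda \cite[Lemma 7]{BKK} extract such a chain from a left-greedy clique
decomposition and let it act on overlapping intervals, with disjoint supports
for adjacent generators, in order to embed $A_\Gamma$ in the diffeomorphism
group of the line. Our action is a finite analogue of theirs. What we add is the
observation that this device, combined with Schreier's cycles, yields the exact
bound $n+1$, and that the chain can be read directly from any shortest word.

The article \cite{BHP} has a second, independent theorem, which shows that the
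linear bound does not follow merely from an embedding in $\SL_k(\Z)$ with $k\ge3$.

\begin{thm}[{\cite[Theorem 1.2]{BHP}}]\label{thm:sl}
For $k\ge 3$, we have $\DM_{\SL_k(\Z)}(n)\simeq n^{k-1}$.
\end{thm}

\noindent
We include a proof for completeness. It follows the original, except that a
determinant replaces the computation with Mal'cev bases.

Section \ref{sec:background} fixes conventions. Section \ref{sec:special} proves
Theorem \ref{thm:raag} and Corollary \ref{cor:special}, and Section \ref{sec:sl}
treats Theorem \ref{thm:sl}.

\section{Background}\label{sec:background}

\subsection{Quantifying residual finiteness}
Groups act on the right. If $G$ acts on a set of $N$ points and $g$ moves one of
them, then the stabilizer of that point shows that $D_G(g)\le N$.

The notation $f\preceq f'$ means that $f(n)\le Cf'(Cn)$ for some constant $C$
and all $n\ge 1$, and $f\simeq f'$ means that $f\preceq f'\preceq f$. Word lengths
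for two finite generating sets agree up to a bounded factor, so the
$\simeq$-class of $\DM_{G,S}$ is the same for all finite $S$. We denote it by
$\DM_G$.

\subsection{Right-angled Artin groups and virtually special groups}
\label{sec:raags}
Let $\Gamma$ be a simplicial graph, finite or infinite, with vertex set $X$. Then
\[
A_\Gamma=\langle\, X \mid xy=yx \text{ whenever } \{x,y\}
\text{ is an edge of }\Gamma \,\rangle .
\]
A \emph{letter} is a symbol $x$ or $x^{-1}$ with $x\in X$. Letters $x^{\pm1}$
and $y^{\pm1}$ are \emph{adjacent} if $\{x,y\}$ is an edge of $\Gamma$. Adjacent
letters commute in $A_\Gamma$. Since $\Gamma$ has no loops, a letter is adjacent
neither to itself nor to its inverse.

A group is \emph{virtually special} if some finite-index subgroup is the
fundamental group of a nonpositively curved cube complex admitting a local
isometry to the Salvetti complex of some $A_\Gamma$. Such a local isometry is
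$\pi_1$-injective, so this subgroup embeds in $A_\Gamma$ \cite{HW}. We need only
this embedding, and only for Corollary \ref{cor:special}.

\section{Virtually special groups}\label{sec:special}

\begin{proof}[Proof of Theorem \ref{thm:raag}]
Let $g\neq1$ satisfy $\|g\|_X\le n$, and let $w$ be a shortest word representing
$g$. Reading from left to right, cut $w$ as
\[
w=t_1u_1\;t_2u_2\,\cdots\,t_mu_m,\qquad 1\le m\le n,
\]
where $t_i$ is a single letter and $u_i$ is the longest run (possibly empty) of
letters adjacent to $t_i$ that immediately follows it. For $i<m$, the letter
$t_{i+1}$ is not adjacent to $t_i$, because $u_i$ is longest. Also
$t_{i+1}\neq t_i^{-1}$, because otherwise we could shorten $w$ by replacing
$t_iu_it_i^{-1}$ with $u_i$.

Draw a path through the points $0,1,\dots,m$ that spells $t_1\cdots t_m$: the
edge between $i-1$ and $i$ is labelled $x\in X$ and directed towards $i$ if
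$t_i=x$, and is labelled $x$ and directed towards $i-1$ if $t_i=x^{-1}$. Since
$t_{i+1}\neq t_i^{-1}$, the edges labelled $x$ form disjoint directed segments.
Let $x$ permute the points of each such segment cyclically, following the arrows
and sending the last point to the first, and let $x$ fix all other points. Let
$x^{-1}$ act by the inverse permutation. Then $t_i$ sends $i-1$ to $i$.

The only letters that can move the point $i$ are $t_i^{\pm1}$ and
$t_{i+1}^{\pm1}$ (ignore $t_0$ and $t_{m+1}$), and no two of these are adjacent.
Hence
\begin{equation}\label{eq:key}
\textit{adjacent letters never move the same point.}\tag{$*$}
\end{equation}
Permutations with disjoint supports commute, so by \eqref{eq:key} we have defined
an action of $A_\Gamma$ on $\{0,\dots,m\}$. Since $t_i$ moves $i$, it also follows
from \eqref{eq:key} that every letter of $u_i$ fixes $i$. Thus $t_iu_i$ sends
$i-1$ to $i$, and $g$ sends $0$ to $m\neq 0$. The stabilizer of $0$ therefore
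omits $g$, and its index is at most $m+1\le n+1$.
\end{proof}

\begin{exmp}
Let $\Gamma$ have edges $\{a,b\}$, $\{b,c\}$, $\{c,d\}$. The word
$abadcb^{-1}a^{-1}$ is cut as $(ab)(a)(dc)(b^{-1}a^{-1})$, which gives the path
\[
0\xrightarrow{\ a\ }1\xrightarrow{\ a\ }2\xrightarrow{\ d\ }3
\xleftarrow{\ b\ }4 .
\]
Here $a$, $d$, $b$ act as $(0\;1\;2)$, $(2\;3)$, $(3\;4)$ respectively, $c$ acts
trivially, and the word sends $0$ to $4$.
\end{exmp}

\begin{rem}
No solution of the word problem is hidden in the argument. We used only that $w$
is nonempty and has no subword $tut^{-1}$ in which every letter of $u$ is
adjacent to the letter $t$. The proof thus recovers the classical fact (see
\cite{Servatius}) that such a word is nontrivial in $A_\Gamma$.
\end{rem}

The passage to virtually special groups is the standard one.

\begin{proof}[Proof of Corollary \ref{cor:special}]
Let $S=S^{-1}$ be a finite generating set of $G$, and let $H\le G$ be a subgroup
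of finite index $d$ that embeds in $A_\Gamma$. Regard $H$ also as a subgroup of
$A_\Gamma$. Choose a right transversal $T\ni1$ for $H$ in $G$, and let $C\ge1$
bound $\|\cdot\|_X$ on the finite set $H\cap TST^{-1}$.

Let $g=s_1\cdots s_\ell\neq1$ with $s_i\in S$ and $\ell\le n$. If $g\notin H$,
then $D_G(g)\le d$. Otherwise, let $r_i\in T$ represent the coset
$Hs_1\cdots s_i$, so that $r_0=r_\ell=1$. Then $g$ is the product of the $\ell$
elements $r_{i-1}s_ir_i^{-1}\in H\cap TST^{-1}$, whence $\|g\|_X\le Cn$. By
Theorem \ref{thm:raag}, some $B\le A_\Gamma$ of index at most $Cn+1$ omits $g$,
and $B\cap H$ has index at most $d(Cn+1)$ in $G$. Hence
$\DM_{G,S}(n)\le d(Cn+1)$.
\end{proof}

\section{Special linear groups}\label{sec:sl}

This section proves Theorem \ref{thm:sl} and is not needed for the results
above. Fix $k\ge3$ and a finite generating set $S$ of $G=\SL_k(\Z)$. Implied
constants depend only on $k$ and $S$. As in \cite{BHP}, we use two published
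results.
\begin{enumerate}
\item Chebyshev's estimates: there are $c_1,c_2>0$ such that, for all integers
$n\ge2$,
\[
e^{c_1n}\le\prod_{p\le n,\ p\text{ prime}}p\le\lcm(1,\dots,n)\le e^{c_2n}.
\]
\item The theorem of Lubotzky, Mozes and Raghunathan \cite[Theorem A]{LMR}, in
the following form: every $g\in G$ satisfies
$\|g\|_S=O(1+\log\max_{i,j}|g_{ij}|)$.
\end{enumerate}

\subsection{The upper bound}
Let $g\in G$ be nonscalar with $\|g\|_S\le n$. Some off-diagonal entry of $g$, or
some difference of two diagonal entries, is a nonzero integer $a$, and
$|a|\le e^{O(n)}$. By (1), there is a prime $p=O(n)$ not dividing $a$. Then $g$
is nonscalar modulo $p$, so it moves one of the $(p^k-1)/(p-1)<2p^{k-1}$ lines
through the origin in $\mathbb{F}_p^k$. Hence $D_G(g)=O(n^{k-1})$. The only
possible nontrivial scalar in $G$ is $-I$, which survives modulo $3$. Thus
$\DM_G(n)\preceq n^{k-1}$.

\subsection{The lower bound}
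Let $E_{ij}$ be the identity matrix with an extra $1$ in position $(i,j)$. Put
$z=E_{1k}$ and $g_n=z^{\lcm(1,\dots,n)}$. By (1) and (2), $\|g_n\|_S=O(n)$. Let
$B\le G$ be a finite-index subgroup omitting $g_n$. Then
$B\cap\langle z\rangle=\langle z^q\rangle$ for some positive integer $q$ not
dividing $\lcm(1,\dots,n)$, so $q>n$.

Let $H$ be the Heisenberg group generated by the $E_{1j}$ and $E_{jk}$ with
$1<j<k$, and put $r=k-2$. The element $z$ is central in $H$, the quotient
$H/\langle z\rangle$ is $\Z^{2r}$, and $[h,h']=z^{\omega(\bar h,\bar h')}$, where
bars denote images in $\Z^{2r}$ and $\omega$ is the standard symplectic form. Let
$\Lambda\le\Z^{2r}$ be the image of $B\cap H$, a subgroup of finite index.
Commutators of elements of $B\cap H$ lie in $\langle z^q\rangle$, so
$\omega(\Lambda,\Lambda)\subseteq q\Z$. The determinant of the matrix of $\omega$
in a basis of $\Lambda$ is therefore divisible by $q^{2r}$. This determinant
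equals $[\Z^{2r}:\Lambda]^2$, so
\[
[G:B]\ge[H:B\cap H]=q\,[\Z^{2r}:\Lambda]\ge q^{r+1}>n^{k-1}.
\]
Hence $\DM_G(n)\succeq n^{k-1}$, which completes the proof of
Theorem \ref{thm:sl}. \qed

\begin{thebibliography}{BKK16}

\bibitem[BKK16]{BKK}
H.~Baik, S.-h.~Kim, and T.~Koberda.
Right-angled Artin groups in the $C^\infty$ diffeomorphism group of the real line.
\emph{Israel J. Math.} 213 (2016), 175--182. Numbering as in arXiv:1404.5559.

\bibitem[BR10]{BR}
K.~Bou-Rabee.
Quantifying residual finiteness.
\emph{J. Algebra} 323 (2010), 729--737.

\bibitem[BHP15]{BHP}
K.~Bou-Rabee, M.~F. Hagen, and P.~Patel.
Residual finiteness growths of virtually special groups.
\emph{Math. Z.} 279 (2015), 297--310. arXiv:1402.6974.

\bibitem[HP16]{HP}
M.~F. Hagen and P.~Patel.
Quantifying separability in virtually special groups.
\emph{Pacific J. Math.} 284 (2016), 103--120. arXiv:1501.07001.

\bibitem[HW08]{HW}
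F.~Haglund and D.~T. Wise.
Special cube complexes.
\emph{Geom. Funct. Anal.} 17 (2008), 1551--1620.

\bibitem[LMR00]{LMR}
A.~Lubotzky, S.~Mozes, and M.~S. Raghunathan.
The word and Riemannian metrics on lattices of semisimple groups.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 91 (2000), 5--53.

\bibitem[Sch27]{Schreier}
O.~Schreier.
Die Untergruppen der freien Gruppen.
\emph{Abh. Math. Sem. Univ. Hamburg} 5 (1927), 161--183.

\bibitem[Ser89]{Servatius}
H.~Servatius.
Automorphisms of graph groups.
\emph{J. Algebra} 126 (1989), 34--60.

\bibitem[Sta83]{Stallings}
J.~R. Stallings.
Topology of finite graphs.
\emph{Invent. Math.} 71 (1983), 551--565.

\end{thebibliography}
\end{document}
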